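\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A multiplication table for rings of integers]{One multiplication
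table for all \\ rings of integers of a given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For each $n \geqs 3$ we write down a multiplication table of rank
  $n$ whose entries are integer polynomials in $2n-2$ free parameters.
  We prove that the ring of integers of every number field of degree
  $n$ is obtained by giving integer values to the parameters. As with
  the tables of Levi-Delone-Faddeev and Bhargava for $n=3,4,5$, the
  discriminant is an irreducible polynomial. We also prove that for
  $n \geqs 13$ no table with this property, and no finite collection
  of such tables, can give all orders.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Levi and Delone-Faddeev \cite{levi,DF} (see also
\cite{GGS}), every ring of rank $3$ has a basis $1,\omega_1,\omega_2$
with
\begin{equation}
\label{cubic}
\begin{aligned}
\omega_1^2 &= -a_1 \omega_1 + a_0 \omega_2, \\
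\omega_1 \omega_2 &= -a_2 \omega_1 - a_0 a_3, \\
\omega_2^2 &= -a_2 \omega_2 - a_3 (a_1 + \omega_1),
\end{aligned}
\end{equation}
for some integers $a_0, \ldots, a_3$. These parameters are free: the
associative law holds whatever values they take. Bhargava
\cite{quartic,quintic} found tables with the same properties for rings
of ranks $4$ and $5$, with $12$ and $40$ parameters respectively.

For larger $n$ there are two natural generalisations. The first, due
to Birch and Merriman \cite{BM} and developed by Nakagawa
\cite{nakagawa} and Wood \cite{wood}, attaches a ring of rank $n$ to a
binary form of degree $n$. Here the parameters are free, but for every
$n \geqs 4$ some rings of integers are missed. For instance, $2$
cannot split completely in such a ring, because $\PP^1(\F_2)$ has only
three points. The second, due to Fisher and Radi\v{c}evi\'c \cite{FR},
reads off structure constants from the minimal free resolution of $n$
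points in $\PP^{n-2}$. It recovers Bhargava's tables, and they
conjecture that it gives every order. However the coefficients of a
resolution are constrained by equations, and for $n>5$ they have no
description of the solutions comparable to Bhargava's.

We show that for rings of integers one can have both properties, in
every degree. Our main result (Theorem~\ref{thm:main}) says that a
single explicit table, with $2n-2$ free parameters, specialises to the
ring of integers of every number field of degree $n$. For $n=3$ the
table is~\eqref{cubic}. More generally, an order is a specialisation
of our table if and only if this is true over $\Z_p$ for every prime
$p$. We know of no earlier table that covers all rings of integers in
any degree $n \geqs 6$.

The tables for $n=3,4,5$ cover all orders, and their discriminants are
irreducible polynomials. Our discriminant is also irreducible. Our
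second result (Theorem~\ref{thm:nogo}) shows that for such tables some
restriction on the orders is unavoidable. If $n \geqs 13$ then
finitely many tables with squarefree discriminant always miss some
orders, and if $n \geqs 24$ then they miss some Gorenstein orders.
This is a different obstruction from the reducibility of Poonen's
moduli space of rings of rank $n \geqs 8$ \cite{poonen}, since all
orders lie on one component of that space.

Our theorem is not a full analogue of Bhargava's. We do not describe
the parameters that give isomorphic rings as the orbits of a group,
and we obtain no new estimate for the number of fields of bounded
discriminant.

The results are stated in Section~\ref{sec:state}. In
Section~\ref{sec:orders} we check that our table defines a ring, and
compare it with earlier constructions. Section~\ref{sec:overview}
reduces Theorem~\ref{thm:main} to (i) finding a suitable element in
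each completion of the order, and (ii) finding one element of the
order that is suitable at all primes at once. These steps are carried
out in Sections~\ref{sec:local} and~\ref{sec:key}.
Theorem~\ref{thm:nogo} is proved in Sections~\ref{sec:deriv}
and~\ref{sec:nogo}.

\section{Statement of the main theorem}
\label{sec:state}

We fix $n \geqs 3$. Rings are commutative and associative, with $1$.
An {\em order} is a ring $\OO$ that is free of rank $n$ over $\Z$ and
has non-zero discriminant. We write $K = \OO \otimes \Q$,
$\OO_p = \OO \otimes \Z_p$ and $K_p = \OO \otimes \Q_p$.

\begin{definition}
  A {\em table} of rank $n$ is an algebra $\cA$ over a polynomial ring
  $\Z[u_1, \ldots, u_N]$ that is free as a module, with a given basis
  $e_1, \ldots, e_n$. Its {\em discriminant} is the polynomial
  $\det(\Tr(e_i e_j))$. A {\em specialisation} of $\cA$ over a ring
  $A$ is an $A$-algebra isomorphic to one obtained by substituting
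  elements of $A$ for $u_1, \ldots, u_N$.
\end{definition}

\begin{definition}
\label{def:R}
  Let $a = (a_0, \ldots, a_n)$ and $b = (b_1, \ldots, b_{n-1})$ have
  entries in a ring $A$. Let $R(a,b)$ be the free $A$-module with
  basis $1, \omega_1, \ldots, \omega_{n-1}$, and put $\omega_0 = 0$
  and $\omega_n = -a_n$. For $1 \leqs i \leqs j \leqs n-1$ we define
  \begin{equation}
  \label{table}
    \omega_i \omega_j = \omega_j \omega_i = -a_j \omega_i +
    \sum_{s=1}^{\min(i,n-j)} B_{ij}^{(s)}
    \left( a_{i-s} \omega_{j+s} - a_{j+s} \omega_{i-s} \right),
  \end{equation}
  where
  \[ B_{ij}^{(s)} = \prod_{r=0}^{s-1} b_{i-r} b_{i-r+1} \cdots b_{j+r}. \]
\end{definition}

\begin{remark}
  The parameters $a_0$ and $b_1$ enter~\eqref{table} only through the
  term $s=i$, and there only through their product. In the same way
  $a_n$ and $b_{n-1}$ enter only through their product, in the term
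  $s=n-j$. So nothing is lost by putting $b_1 = b_{n-1} = 1$, which
  leaves $2n-2$ parameters. We keep all the $b_l$ in the proofs.
\end{remark}

\begin{example}
\label{ex:split}
  (i) If $n=4$ and $(b_1,b_2,b_3) = (1,m,1)$ then the table is
  \begin{align*}
    \omega_1^2 &= -a_1 \omega_1 + a_0 \omega_2, &
    \omega_2^2 &= -a_2 \omega_2 + m (a_1 \omega_3 - a_3 \omega_1)
                  - m^2 a_0 a_4, \\
    \omega_1 \omega_2 &= -a_2 \omega_1 + m a_0 \omega_3, &
    \omega_2 \omega_3 &= -a_3 \omega_2 - m a_4 (a_1 + \omega_1), \\
    \omega_1 \omega_3 &= -a_3 \omega_1 - m a_0 a_4, &
    \omega_3^2 &= -a_3 \omega_3 - a_4 (a_2 + \omega_2).
  \end{align*}
  (ii) For any $n$, if all $a_i=1$ and all $b_l=0$ then
  $\omega_i \omega_j = -\omega_i$ for $i \leqs j$. The ring is $\Z^n$,
  with $-\omega_i$ the sum of the first $i$ standard basis vectors.
\end{example}

\begin{definition}
  An order $\OO$ is {\em curvilinear} if, for every prime $p$, each
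  local factor of $\OO_p$ is generated by one element as a
  $\Z_p$-algebra.
\end{definition}

The ring of integers of a number field is curvilinear, by
\cite[Chapter~III, Proposition~12]{serre}.

\begin{theorem}
\label{thm:main}
  Let $n \geqs 3$.
  \begin{enumerate}
  \item[(i)] The formulae~\eqref{table} define a table of rank $n$.
    Its discriminant is irreducible in $\C[a,b]$.
  \item[(ii)] An order $\OO$ is a specialisation of this table over
    $\Z$ if and only if $\OO_p$ is a specialisation over $\Z_p$ for
    every prime $p$.
  \item[(iii)] Let $\OO$ be the ring of integers of a number field of
    degree $n$, or more generally any curvilinear order. Then
    $\OO \cong R(a,b)$ for some integers $a_i$ and $b_l$. These may be
    chosen of absolute value at most $(2|\disc \OO|)^{C}$, where $C$
    depends only on $n$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Since the parameters are free, we can interpolate between them. For
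  example, any two rings of integers of degree $n$ are the fibres at
  $t=0$ and $t=1$ of one algebra that is free of rank $n$ over
  $\Z[t]$.
\end{remark}

In the opposite direction we prove the following. By {\em squarefree}
we mean non-zero and without repeated factors in
$\Q[u_1, \ldots, u_N]$. No bound is assumed on the number of
parameters or on the degrees of the polynomials, and no group action
is assumed.

\begin{theorem}
\label{thm:nogo}
  Suppose given finitely many tables of rank $n \geqs 13$, each with
  squarefree discriminant. Then every number field of degree $n$
  contains infinitely many orders that are not specialisations of any
  of them. If $n \geqs 24$ then these orders may be taken to be
  Gorenstein.
\end{theorem}

\begin{remark}
  Two questions are left open. We do not know whether a table with
  squarefree discriminant can give all orders when
  $6 \leqs n \leqs 12$. Nor do we know, for any $n \geqs 6$, whether
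  this is possible when the discriminant is allowed repeated factors.
\end{remark}

\section{Constructing orders from a single element}
\label{sec:orders}

Let $\theta$ be an element of an algebra of dimension $n$ over a field
$F$, with characteristic polynomial
$g(x) = g_0 x^n + g_1 x^{n-1} + \cdots + g_n$, where $g_0=1$. We write
$\disc \theta$ for the discriminant of $g$. For $0 \leqs i \leqs n$
put
\[ \zeta_i = g_0 \theta^i + g_1 \theta^{i-1} + \cdots + g_{i-1} \theta, \]
so that $\zeta_0 = 0$ and $\zeta_n = -g_n$. Given
$\beta = (\beta_0, \ldots, \beta_n) \in (F^\times)^{n+1}$ we define
\begin{equation}
\label{rescale}
  \omega_i = \frac{\zeta_i}{\beta_i}, \qquad
  a_i = \frac{g_i}{\beta_i}, \qquad
  b_l = \frac{\beta_{l-1} \beta_{l+1}}{\beta_l^2}.
\end{equation}

\begin{lemma}
\label{lem:table}
  The elements~\eqref{rescale} satisfy~\eqref{table}, and
  \begin{equation}
  \label{eqn:disc}
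    \disc(1, \omega_1, \ldots, \omega_{n-1}) =
    \frac{\disc \theta}{(\beta_1 \cdots \beta_{n-1})^2}.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $P_{i,j} = \zeta_i (\zeta_j + g_j)$. We have
  $\zeta_{i+1} = \theta(\zeta_i + g_i)$. So for
  $1 \leqs i,j \leqs n-1$,
  \[ P_{i,j} = (\zeta_{i-1} + g_{i-1}) \zeta_{j+1}
     = P_{i-1,j+1} + g_{i-1} \zeta_{j+1} - g_{j+1} \zeta_{i-1}. \]
  Since $P_{0,j} = P_{i,n} = 0$, iterating gives
  \begin{equation}
  \label{eqn:zeta}
    \zeta_i \zeta_j + g_j \zeta_i = \sum_{s=1}^{\min(i,n-j)}
    \left( g_{i-s} \zeta_{j+s} - g_{j+s} \zeta_{i-s} \right).
  \end{equation}
  If $i \leqs j$ then the product $b_{i-r} \cdots b_{j+r}$ telescopes
  to $\beta_{i-r-1} \beta_{j+r+1}/(\beta_{i-r} \beta_{j+r})$.
  Therefore $B_{ij}^{(s)} = \beta_{i-s} \beta_{j+s}/(\beta_i\beta_j)$,
  and dividing~\eqref{eqn:zeta} by $\beta_i \beta_j$
  gives~\eqref{table}. Equation~\eqref{eqn:disc} holds because
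  $\zeta_i$ is a monic polynomial of degree $i$ in $\theta$.
\end{proof}

Conversely, suppose $a$ and $b$ have entries in $F$, and
$a_0 b_1 \cdots b_{n-1} \ne 0$. Put
\begin{equation}
\label{converse}
  \mu_i = \prod_{l<i} b_l^{i-l}, \qquad \beta_i = \mu_i/a_0, \qquad
  g(x) = \sum_{i=0}^n a_i \beta_i x^{n-i}.
\end{equation}
Then Lemma~\ref{lem:table}, with $\theta = x$, identifies $R(a,b)$
with $F[x]/(g)$.

\medskip

\noindent
{\em Proof of Theorem~\ref{thm:main}(i).}
We apply~\eqref{converse} with $a$ and $b$ indeterminates and
$F = \Q(a,b)$. This shows that the multiplication~\eqref{table} is
associative. By~\eqref{eqn:disc} its discriminant $D \in \Z[a,b]$ is
the discriminant of $\sum a_i \mu_i x^{n-i}$ divided by
$(\mu_1 \cdots \mu_{n-1})^2$. The discriminant of the generic
polynomial of degree $n$ is irreducible over $\C$, and so $D$ is
irreducible in $\C[a,b_1^{\pm 1}, \ldots, b_{n-1}^{\pm 1}]$. By
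Example~\ref{ex:split}(ii) no $b_l$ divides $D$. Hence $D$ is
irreducible in $\C[a,b]$. \qed

\begin{remark}
  Several ingredients of this construction are known.
  \begin{enumerate}
  \item[(i)] If all $b_l=1$ then $R(a,b)$ is the ring attached to a
    binary form, and~\eqref{eqn:zeta} is its usual multiplication
    table \cite{BM,nakagawa,wood}.
  \item[(ii)] Dividing the $\zeta_i$ by powers of $p$ read off from a
    Newton polygon is a standard way to find $p$-integral elements.
    It goes back to Ore \cite{ore}.
  \item[(iii)] If $b_{n-2} = m$ and all other $b_l=1$, then we are
    considering polynomials whose last two coefficients are divisible
    by $m$ and $m^2$. This normal form is used by Bhargava, Shankar
    and Wang \cite{BSW}, and the resulting rings are the weakly
    divisible rings of Patil \cite{patil}. Our proof shows that this
    subfamily, with $a_0=1$, already contains every order for which
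    each $\OO_p$ is generated by one element.
  \item[(iv)] Geometrically we are cutting the rational normal curve
    $y_i = \beta_i x^{n-i}$ in $\PP^n$ by the hyperplane
    $\sum a_i y_i = 0$. On this curve $y_{l-1} y_{l+1} = b_l y_l^2$,
    and as some of the $b_l$ tend to zero it breaks into a chain of
    rational curves. Divisors on such chains are studied by Blume
    \cite{blume}. A long chain has many points over $\F_2$, which is
    how we avoid the obstruction mentioned in the introduction.
  \end{enumerate}
\end{remark}

\section{Overview of the proof}
\label{sec:overview}

Let $\OO$ be an order.

\begin{definition}
  An element $\theta \in \OO_p$ is {\em adapted}, with {\em weights}
  $\beta \in (\Q_p^\times)^{n+1}$, if the $a_i$ and $b_l$ defined
  by~\eqref{rescale} belong to $\Z_p$, and
  $1, \omega_1, \ldots, \omega_{n-1}$ is a $\Z_p$-basis for $\OO_p$.
\end{definition}

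Only the valuations of the weights matter. An adapted element
generates $K_p$ as a $\Q_p$-algebra. If $\Z_p[\theta] = \OO_p$ then
$\theta$ is adapted with weights $(1, \ldots, 1)$. The next two lemmas
are proved in Section~\ref{sec:local}.

\begin{lemma}
\label{lem:spec}
  If $\OO_p \cong R(a,b)$, where $a$ and $b$ have entries in $\Z_p$,
  then $\OO_p$ contains an adapted element.
\end{lemma}

\begin{lemma}
\label{lem:curv}
  If $\OO$ is curvilinear then each $\OO_p$ contains an adapted
  element whose weights satisfy $0 \leqs \ord_p \beta_i < n^2$.
\end{lemma}

The passage from local to global is the following key lemma, proved in
Section~\ref{sec:key}.

\begin{lemma}
\label{lem:key}
  If $\OO_p$ contains an adapted element for every $p$, then there is
  an element $\theta \in \OO$ that is adapted in $\OO_p$ for every
  $p$.
\end{lemma}

\noindent
{\em Proof of Theorem~\ref{thm:main}(ii) and (iii).}
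One implication in (ii) is clear. For the other, and for (iii), the
three lemmas give $\theta \in \OO$ adapted at every prime. At primes
not dividing $\disc \theta$ we take the weights $(1, \ldots, 1)$. Only
finitely many primes remain, so there are positive rational numbers
$\beta_0, \ldots, \beta_n$ that serve as weights at every prime. The
rational numbers $a_i$ and $b_l$ in~\eqref{rescale} then belong to
every $\Z_p$, and so are integers. Likewise
$1, \omega_1, \ldots, \omega_{n-1}$ is a $\Z$-basis for $\OO$. By
Lemma~\ref{lem:table} we have $\OO \cong R(a,b)$. The bound in (iii)
is checked at the end of Section~\ref{sec:key}. \qed

\section{Adapted elements}
\label{sec:local}

We first note that being adapted is an open condition.

\begin{lemma}
\label{lem:open}
  Let $\theta \in \OO_p$ be adapted with weights $\beta$, and let
  $k \geqs 1$ exceed all the $\ord_p \beta_i$. Then every element of
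  $\theta + p^k \OO_p$ is adapted with the same weights.
\end{lemma}

\begin{proof}
  Changing $\theta$ by an element of $p^k \OO_p$ changes $g_i$ by an
  element of $p^k \Z_p$, and $\zeta_i$ by an element of $p^k \OO_p$.
  So it changes $a_i$ by an element of $p \Z_p$, and $\omega_i$ by an
  element of $p \OO_p$. We conclude by Nakayama's lemma.
\end{proof}

\noindent
{\em Proof of Lemma~\ref{lem:spec}.}
We identify $\OO_p = R(a,b)$, and claim that $R(a',b') \cong \OO_p$
whenever $(a',b')$ is close enough to $(a,b)$. Choose
$\alpha \in \OO_p$ generating the \'etale algebra $K_p$, and let
$\alpha' \in R(a',b')$ have the same coordinates. By Cramer's rule
$\alpha'$ generates $R(a',b') \otimes \Q_p$, and the polynomials that
express the basis elements in terms of $\alpha'$ are close to those
for $\alpha$. The characteristic polynomial of $\alpha'$ is close to
that of $\alpha$, which is separable. By Hensel's lemma it therefore
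has a root in $K_p$ close to $\alpha$. Sending $\alpha'$ to this root
defines a homomorphism $R(a',b') \to K_p$ that moves each basis
element only slightly. It is thus an isomorphism onto $\OO_p$, as
claimed.

We may therefore assume $a_0 b_1 \cdots b_{n-1} \ne 0$. Then
\eqref{converse} gives $\theta \in K_p$ and $\beta$ for
which~\eqref{rescale} returns $a$, $b$ and the given basis of $\OO_p$.
Replacing $\theta$ by $p^k \theta$ and $\beta_i$ by $p^{ki} \beta_i$
leaves~\eqref{rescale} unchanged. For large $k$ we have
$p^k \theta \in \OO_p$, and this element is adapted. \qed

\medskip

\noindent
{\em Proof of Lemma~\ref{lem:curv}.}
Write $\OO_p = A_0 \times \cdots \times A_h$, where each
$A_m = \Z_p[\gamma_m]$ is local. One of $\gamma_m$ and $\gamma_m + 1$
is a unit, so we may assume that $\gamma_m$ is a unit. We put
\[ \theta = (\gamma_0, \, p \gamma_1, \, p^2 \gamma_2, \, \ldots, \,
   p^h \gamma_h). \]
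The roots of $g$ that come from $A_m$ all have valuation $m$. Let
$v_1 \leqs \cdots \leqs v_n$ be the valuations of all the roots, and
put $\beta_i = p^{v_1 + \cdots + v_i}$. Since $h < n$ we have
$0 \leqs \ord_p \beta_i < n^2$. Every product of $i$ roots is
divisible by $\beta_i$, and so $a_i \in \Z_p$. Also
$b_l = p^{v_{l+1} - v_l} \in \Z_p$.

We next show that $\omega_i \in \OO_p$. Since $g(\theta)=0$ there are
two expressions
\[ \omega_i = \sum_{r < i} a_r \frac{\beta_r}{\beta_i} \theta^{i-r}
   = - \sum_{s \geqs i} a_s \frac{\beta_s}{\beta_i} \theta^{i-s}. \]
Consider the component in $A_m \otimes \Q_p$, where $\theta$ is $p^m$
times a unit of $A_m$. If $v_i \leqs m$ then $\beta_i/\beta_r$ divides
$p^{m(i-r)}$, and every term of the first sum lies in $A_m$. If
$v_i > m$ then $p^{m(s-i)}$ divides $\beta_s/\beta_i$, and every term
of the second sum lies in $A_m$.

Finally we compare discriminants. Two roots from the same factor $A_m$
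differ by $p^m$ times a difference of conjugates of $\gamma_m$. The
difference of two roots from different factors has valuation the
smaller of their valuations. Hence
\[ \ord_p \disc \theta
   = \ord_p \disc \OO_p + 2 \sum_{i=1}^{n} (n-i) v_i
   = \ord_p \disc \OO_p + 2 \ord_p (\beta_1 \cdots \beta_{n-1}). \]
By~\eqref{eqn:disc} the elements $1, \omega_1, \ldots, \omega_{n-1}$
form a basis for $\OO_p$. \qed

\section{Proof of the key lemma}
\label{sec:key}

An element of $\OO$ chosen to be adapted at finitely many primes will
usually fail to generate $\OO_p$ at some further primes. We cannot
prevent this. Instead we arrange that at each such prime only two
conjugates collide, and then move all these collisions to zero by a
translation.

Let $\sigma_1, \ldots, \sigma_n$ be the homomorphisms
$K \to \overline{\Q}$. For a pair $\pi = (i,j)$ with $i<j$, and
$\alpha \in K$, we write
$\alpha_\pi = \sigma_i(\alpha) - \sigma_j(\alpha)$. For each prime $p$
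we fix a prime $\mathfrak p$ above it in the ring of all algebraic
integers.

Choose $\eta \in \OO$ with $\disc \eta \ne 0$. Let $S$ be the set of
primes that either divide $\disc \eta$ or are at most $n^2$. For
$p \notin S$ the ring $\OO_p$ has unit discriminant, and so is the
maximal order of $K_p$. By Lemma~\ref{lem:open} and the Chinese
remainder theorem, there exist $\alpha' \in \OO$ and an integer
$M \geqs 1$, with all its prime factors in $S$, such that every
element of $\alpha' + M \OO$ is adapted at every $p \in S$.

For distinct pairs $\pi$ and $\rho$ consider the linear form
\[ \lambda_{\pi \rho}(\alpha)
   = \alpha_\pi \eta_\rho - \alpha_\rho \eta_\pi \]
on $K \otimes \overline{\Q} = \overline{\Q}^n$. It is non-zero, since
$\alpha_\pi$ and $\alpha_\rho$ are independent linear forms and
$\eta_\pi \eta_\rho \ne 0$. The coset $\alpha' + M \OO$ is Zariski
dense. So after changing $\alpha'$ within this coset we may assume
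that
\[ Q = \prod_{\pi \ne \rho} \lambda_{\pi \rho}(\alpha')^2 \]
is non-zero. It is an algebraic integer fixed by the Galois group, and
so belongs to $\Z$.

We now put $\alpha = \alpha' + z M \eta$, where $z \in \Z$ is to be
chosen. If $p \notin S$ then $M \eta_\pi \notin \mathfrak p$. So each
congruence $\alpha_\pi \equiv 0 \pmod{\mathfrak p}$ holds for at most
one class of $z$ modulo $p$. There are fewer than $p$ pairs $\pi$. We
can therefore choose $z$, with $0 \leqs z \leqs |Q|$, such that
$p \nmid \disc \alpha$ for every prime $p \notin S$ dividing $Q$.

Since $\alpha$ is adapted at the prime $2 \in S$, its discriminant is
non-zero. Let $T$ be the finite set of primes outside $S$ that divide
$\disc \alpha$, and let $p \in T$. By our choice of $z$ we have
$p \nmid Q$. As
$\lambda_{\pi \rho}(\alpha) = \lambda_{\pi \rho}(\alpha')$, exactly
one of the $\alpha_\pi$ lies in $\mathfrak p$. So modulo $p$ the
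characteristic polynomial of $\alpha$ has one double root, necessarily
in $\F_p$, and its other roots are simple.

By Hensel's lemma this gives a decomposition $\OO_p = A \times A'$,
where $A$ has rank $2$ and corresponds to the double root. The
component of $\alpha$ in $A$ is not in $\Z_p$. It therefore has the
form $c_p + p^{k} \gamma$, where $c_p \in \Z_p$, $k = k_p \geqs 0$,
and $1, \gamma$ is a basis for $A$. Since $A$ has unit discriminant,
\[ \ord_p \disc \alpha = 2 k_p. \]
Choose $c \in \Z$ with $c \equiv 0 \pmod{M}$ and
$c \equiv c_p \pmod{p^{k_p}}$ for all $p \in T$. We claim that
$\theta = \alpha - c$ is adapted at every prime.

If $p \in S$ this holds because $\theta \in \alpha' + M \OO$. If
$p \notin S \cup T$ it holds because $p$ does not divide
$\disc \theta = \disc \alpha$. If $p \in T$ then the component of
$\theta$ in $A$ lies in $p^k A$. So $g$ has a factor
$x^2 + p^k u x + p^{2k} v$ with $u,v \in \Z_p$, and hence
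$p^k \mid g_{n-1}$ and $p^{2k} \mid g_n$. We take
\[ \beta = (1, \ldots, 1, p^k, p^{2k}). \]
Then all the $a_i$ belong to $\Z_p$, we have $b_{n-2} = p^k$, and the
other $b_l$ are $1$. By Lemma~\ref{lem:table} the $\Z_p$-span of
$1, \omega_1, \ldots, \omega_{n-1}$ is a subring of $K_p$ with unit
discriminant. It is therefore the maximal order, which is $\OO_p$.
This proves Lemma~\ref{lem:key}.

\medskip

It remains to check the bound in Theorem~\ref{thm:main}(iii). Call a
number {\em small} if its absolute value is at most
$(2 |\disc \OO|)^{C}$, for some $C$ depending only on $n$. Call an
element of $\OO$ small if its conjugates are small. Every non-zero
element of $\OO$ has a conjugate of absolute value at least $1$. So by
Minkowski's second theorem $\OO$ has a small basis.

A non-zero polynomial of degree $d$ cannot vanish at all points with
coordinates in $\{0, \ldots, d\}$. We may therefore take $\eta$ small.
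By Lemmas~\ref{lem:curv} and~\ref{lem:open} we may take
$M = \prod_{p \in S} p^{n^2}$, which is small. Reducing the
coordinates of $\alpha'$ modulo $M$, and using the same fact about
polynomials, we may take $\alpha'$ small. Then $Q$, $z$ and $\alpha$
are small. We may take $0 \leqs c \leqs M |\disc \alpha|$, so that
$\theta$ and the $g_i$ are small. Finally the global weights $\beta_i$
are positive integers dividing $M \disc \alpha$. So the $a_i$ and
$b_l$ are small. This completes the proof of Theorem~\ref{thm:main}.

\section{Differentiating a table}
\label{sec:deriv}

We turn to Theorem~\ref{thm:nogo}. The idea comes from the theory of
curve singularities. A cover of a disc with $d$ simple branch points
has $d$ moduli, so a family of singular covers with more moduli than
this cannot consist of limits of smooth covers. Mumford \cite{mumford}
and Pinkham \cite{pinkham} used dimension counts of this kind to find
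curve singularities that are not smoothable. We give an algebraic form
of the argument, and then transfer it to $\Z_p$ in
Section~\ref{sec:nogo}.

Let $\cA$ be a table with parameters $u_1, \ldots, u_N$ and squarefree
discriminant $\Delta$. The algebra $(\cA \otimes \Q)[1/\Delta]$ is
\'etale over $\Q[u,1/\Delta]$. So each derivation
$\partial_\nu = \partial/\partial u_\nu$ extends to it uniquely. We
define $n \times n$ matrices $\Gamma_\nu$ over $\Q[u,1/\Delta]$ by
\[ \partial_\nu e_j = \sum_{i=1}^n (\Gamma_\nu)_{ij} \, e_i. \]
Let $\Gamma$ be the $n^2 \times N$ matrix whose $\nu$th column lists
the entries of $\Gamma_\nu$.

\begin{lemma}
\label{lem:minors}
  The product of $\Delta$ and any minor of $\Gamma$, of any size, is a
  polynomial.
\end{lemma}

\begin{proof}
  Since $\Delta$ is squarefree, it suffices to show that this product
  is holomorphic at each point of $\C^N$ where $\Delta = 0$ and
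  $d \Delta \ne 0$. At such a point the trace form has corank $1$, and
  so the fibre of $\cA$ is $\C[x]/(x^2) \times \C^{n-2}$. Let $H$ be
  the ring of germs of holomorphic functions at the point. By Hensel's
  lemma
  \[ \cA \otimes H \cong H[x]/(x^2 - w) \times H^{n-2}, \]
  where $w$ is $\Delta$ times a unit. In the basis consisting of $x$
  and the $n-1$ primitive idempotents, the only non-zero derivatives
  are $\partial_\nu x = (\partial_\nu w/2w) x$. Changing back to the
  basis $e_1, \ldots, e_n$ gives
  \[ \Gamma_\nu = \frac{\partial_\nu w}{2w} E + E_\nu, \]
  where $E$ and $E_\nu$ have entries in $H$, and $E$ does not depend
  on $\nu$. So every column of $\Gamma$ is the sum of a holomorphic
  vector and a holomorphic multiple of the fixed vector $E/w$. On
  expanding a minor by multilinearity, the terms that use $E/w$ more
  than once vanish.
\end{proof}

\begin{definition}
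  Let $A$ be a discrete valuation ring with uniformiser $t$ and
  residue field $F$, and let $L \subset A^n$ be a submodule of finite
  colength $e$. The {\em flag} of $L$ is the sequence of subspaces
  $W_0 \subset \cdots \subset W_{e-1} \subset F^n$, where $W_j$ is the
  reduction of $t^{-j}(L \cap t^j A^n)$ modulo $t$.
\end{definition}

The {\em field of definition} of a flag is the subfield of $F$
generated by the entries of the reduced echelon bases of the $W_j$.

\begin{lemma}
\label{lem:trdeg}
  Let $F$ be a field of characteristic $0$. Let $L \subset F[[t]]^n$
  be a subalgebra of colength $e$ that is a specialisation of $\cA$
  over $F[[t]]$. Then the field of definition $F_0$ of its flag has
  transcendence degree at most $2e$ over $\Q$.
\end{lemma}

\begin{proof}
  Let $u \in F[[t]]^N$ be the values of the parameters. Let $\Phi$ be
  the matrix whose columns are the images of $e_1, \ldots, e_n$ in
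  $F[[t]]^n$. Then $\Delta(u) = (\det \Phi)^2$ has valuation $2e$. By
  Lemma~\ref{lem:minors} every minor of $\Gamma(u)$ has valuation at
  least $-2e$. Putting $\Gamma(u)$ in Smith normal form shows that
  \[ V = \left( \Gamma(u) F[[t]]^N + F[[t]]^{n^2} \right)
     \big/ F[[t]]^{n^2} \]
  has dimension at most $2e$ over $F$.

  Let $\delta$ be a derivation of $F$, extended to $F((t))$ by acting
  on coefficients. Each row of $\Phi$ is given by a homomorphism
  $\chi : (\cA \otimes \Q)[1/\Delta] \to F((t))$. The derivations
  $\delta \circ \chi$ and
  $\sum_\nu \delta(u_\nu) \, \chi \circ \partial_\nu$ agree on the
  ring of parameters. Since the algebra is \'etale, they are equal.
  Hence
  \[ \Phi^{-1} \delta(\Phi)
     = \sum_{\nu=1}^N \delta(u_\nu) \Gamma_\nu(u). \]
  So $\delta \mapsto \Phi^{-1} \delta(\Phi)$ defines an $F$-linear map
  from the space of derivations of $F$ to $V$.

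  If $\delta$ is in the kernel of this map then $\delta(L) \subset L$,
  and so $\delta(W_j) \subset W_j$ for all $j$. Applying $\delta$ to a
  vector in the reduced echelon basis of $W_j$ gives a vector in $W_j$
  that is zero in every pivot position, and so is zero. Thus $\delta$
  vanishes on $F_0$. Every derivation $F_0 \to F$ extends to $F$. It
  follows that the space of derivations $F_0 \to F$ has dimension at
  most $2e$. This dimension is the transcendence degree of $F_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nogo}}
\label{sec:nogo}

\begin{proposition}
\label{prop:count}
  Fix a table $\cA$ with squarefree discriminant, and an integer
  $e \geqs 1$. Consider the $\Z_p$-subalgebras of $\Z_p^n$ of index
  $p^e$ that are specialisations of $\cA$ over $\Z_p$. As $p$ varies,
  the number of different flags of these subalgebras is $O(p^{2e})$.
\end{proposition}

\begin{proof}
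  Flags are parametrised by a projective scheme $X$ over $\Z$. Since
  $X_\Q$ has only countably many closed subsets, we can choose closed
  subsets $Y_1 \subset Y_2 \subset \cdots$ of $X_\Q$, each of
  dimension at most $2e$, such that every closed subset of dimension
  at most $2e$ lies in one of them. The closure $\overline{Y}_i$ of
  $Y_i$ in $X$ has $O_i(p^{2e})$ points over $\F_p$.

  Suppose the proposition is false. Then for each $i$ there is a prime
  $p_i > i$, and a specialisation $L_i \subset \Z_{p_i}^n$ of index
  $p_i^e$, whose flag is not on $\overline{Y}_i$. Let $A$ be the
  ultraproduct of the rings $\Z_{p_i}$ with respect to a non-principal
  ultrafilter, and let $t = (p_i) \in A$. Then $A/t^m A$ is the
  ultraproduct of the rings $\Z/p_i^m \Z$. It is a local ring of
  length $m$ with maximal ideal generated by $t$, and its residue
  field $F$ has characteristic $0$. By Cohen's structure theorem
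  $\varprojlim A/t^m A \cong F[[t]]$.

  The parameters of the $L_i$, and the matrices of their embeddings in
  $\Z_{p_i}^n$, now define a specialisation $L \subset F[[t]]^n$ of
  colength $e$. The flag depends only on the embedding matrix modulo
  $t^e$. So the flag of $L$ is the ultraproduct of the flags of the
  $L_i$. For each $j$, all but finitely many of these flags lie
  outside $\overline{Y}_j$. So the flag of $L$ lies on no $Y_j$, and
  its field of definition has transcendence degree greater than $2e$.
  This contradicts Lemma~\ref{lem:trdeg}.
\end{proof}

We now exhibit subalgebras with too many flags. Those in the next
lemma are the analogues of Pinkham's unions of lines \cite{pinkham}.
Rings of this shape were used by Brakenhoff \cite{brakenhoff} to give
lower bounds for the number of orders in a number field. We write
$\one = (1, \ldots, 1)$.

\begin{lemma}
\label{lem:many}
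  If $n \geqs 6$ then the subalgebras of $\Z_p^n$ of index $p^{n+4}$
  have at least $p^{5(n-6)}$ different flags.
\end{lemma}

\begin{proof}
  Let $W \subset \F_p^n$ be a subspace of codimension $5$ containing
  $\one$. There are at least $p^{5(n-6)}$ such subspaces. Let
  $\widetilde{W}$ be its inverse image in $\Z_p^n$, and put
  $L = \Z_p \one + p \widetilde{W}$. Since $L$ contains $p^2 \Z_p^n$
  it is a subalgebra. It has index $p^{n+4}$, and $W_1 = W$.
\end{proof}

\begin{lemma}
\label{lem:gor}
  Let $r \geqs 2$, and let $n=2r$ or $n=2r+1$. For $p$ large, the
  Gorenstein subalgebras of $\Z_p^n$ of index $p^{3r}$ have
  $\gg p^{(r-1)(r+2)/2}$ different flags.
\end{lemma}

\begin{proof}
  The odd case follows from the even case on taking a product with
  $\Z_p$. So let $n=2r$. Choose $c \in (\F_p^\times)^n$ such that
  $\sum c_i = 0$ and $(-1)^r \prod c_i$ is a square. There are
  $\gg p^{n-1}$ choices. Indeed, for $s \ne 0$ the product $x(s-x)$
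  lies in each of the two non-zero square classes for at least
  $(p-3)/2$ values of $x$, and we apply this to the last two
  coordinates.

  The form $\langle x,y \rangle = \sum c_i x_i y_i$ on $\F_p^n$ is
  split, and $\one$ is isotropic. Put $W' = \one^\perp$. This
  hyperplane determines $c$ up to a scalar, so there are
  $\gg p^{n-2}$ choices for $W'$. Let $W$ be a totally isotropic
  subspace of dimension $r$ containing $\one$. There are
  $\prod_{i=0}^{r-2} (p^i+1) \geqs p^{(r-1)(r-2)/2}$ of these. In all
  we have $\gg p^{(r-1)(r+2)/2}$ pairs $(W,W')$.

  Choose a basis $x_1 = \one, x_2, \ldots, x_n$ for $\Z_p^n$ whose
  first $r$ members lift a basis for $W$, and whose first $n-1$
  members lift a basis for $W'$. Let $L$ be the span of the
  $p^{d_i} x_i$, where
  \[ (d_1, \ldots, d_n) = (0, \underbrace{1, \ldots, 1}_{r-1},
     \underbrace{2, \ldots, 2}_{r-1}, 3). \]
  Then $L$ contains $p^3 \Z_p^n$. The product of two elements of $W$
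  lies in $W'$, since $W$ is totally isotropic. So $L$ is a
  subalgebra. It has index $p^{3r}$, and $W_1 = W$ and $W_2 = W'$.

  Let $\ell : L \to \Z_p$ take the coefficient of $p^3 x_n$, and
  consider the matrix with entries $\ell(p^{d_i + d_j} x_i x_j)$
  modulo $p$. The entries with $d_i + d_j > 3$ vanish. Those with
  $d_i + d_j = 3$ are a fixed non-zero multiple of
  $\langle x_i, x_j \rangle$. Our form pairs $\F_p \one$ perfectly
  with $\F_p^n/W'$, and $W/\F_p \one$ perfectly with $W'/W$. So the
  matrix is invertible. Hence $\ell$ generates
  $\operatorname{Hom}(L,\Z_p)$ as an $L$-module, and $L$ is
  Gorenstein.
\end{proof}

\noindent
{\em Proof of Theorem~\ref{thm:nogo}.}
We have $5(n-6) > 2(n+4)$ for $n \geqs 13$, and $(r-1)(r+2)/2 > 6r$
for $r \geqs 12$. We apply Proposition~\ref{prop:count} to each of the
given tables, and compare with Lemmas~\ref{lem:many}
and~\ref{lem:gor}. For every large prime $p$ this gives a subalgebra
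$L \subset \Z_p^n$, of finite index greater than $1$, that is not a
specialisation of any of the tables. If $n \geqs 24$ we may take $L$
to be Gorenstein.

In a number field of degree $n$ there are infinitely many primes $p$
that split completely. For each large such $p$, let $\OO$ be the order
that is maximal away from $p$ and has $\OO_p = L$. These orders are
distinct, and none of them is a specialisation of any of the tables.
If $L$ is Gorenstein then so is $\OO$. \qed

\end{document}
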